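\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newcommand{\oh}{\hat o}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal pebbling of Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Cartesian powers of every connected graph $G$ have optimal pebbling number
\[
o(G^n)\,=\,\Theta\!\left(\oh(G)^n\right),
\]
where $\oh(G)$ is the weight-function lower bound. For an arbitrary Cartesian product this
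bound is tight up to a factor that is polylogarithmic in the size of the largest factor and
independent of the number of factors. We also determine exactly which graphs require
cooperation between stacks in their powers.
\end{abstract}

\section*{Introduction}

All graphs in this paper are finite and connected and have at least two vertices. We write
$|G|$ for the number of vertices, $G^n$ for the $n$th Cartesian power, and $\log$ for the
logarithm to base two. A distribution $D$ puts $D(u)$ pebbles on each vertex $u$, and the
pebbles on an occupied vertex form a stack. In a pebbling move, as defined by
Chung~\cite{Chung}, two pebbles on a vertex are exchanged for one pebble on a neighbor. We call
$D$ $T$-solvable if each vertex can be given $T$ pebbles by some sequence of moves, and write
$o_T(G)$ for the least size $|D|$ of such a distribution. The optimal pebbling number of
Pachter, Snevily and Voxman~\cite{PSV} is $o(G)=o_1(G)$.

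The standard lower bound on $o(G)$ is the value of a linear program. For
$\phi\colon V(G)\to[0,\infty)$ put
\[
W_v(\phi)\,=\,\sum_u\phi(u)2^{-d(u,v)},\qquad
\oh(G)\,=\,\min\Bigl\{|\phi| : W_v(\phi)\ge1\text{ for all }v\Bigr\},
\]
where $|\phi|=\sum_u\phi(u)$. Moews~\cite{Moews} introduced this quantity and proved that
\[
\oh(G)^n\,\le\,o(G^n)\,\le\,\oh(G)^{n+O(\log n)}
\]
for every $G$. For the hypercube, where $G=K_2$ and $\oh(G)=4/3$, Fu, Huang and
Shiue~\cite{FHS} reduced the loss to $O(n^{3/2})$, and Pachter~\cite{Pachter} recently reduced
it to a constant. Products of complete graphs were studied by Herscovici, Hester and
Hurlbert~\cite{HHH}, and planar grids by Gy\H ori, Katona and Papp~\cite{GKP}. We close the gap
in Moews's theorem for every graph, and allow the factors to differ.

\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $C$ such that any graphs $G_1,\dots,G_n$ with at most $N$
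vertices each satisfy
\[
\prod_{i=1}^n\oh(G_i)\,\le\,o(G_1\square\cdots\square G_n)\,\le\,C(\log N)^5\prod_{i=1}^n\oh(G_i).
\]
In particular, $o(G^n)=\Theta(\oh(G)^n)$ for every graph $G$.
\end{theorem}

The factor $(\log N)^5$ cannot be replaced by anything of smaller order than $\log N$
(Proposition~\ref{prop:cubic}). In several natural cases the method does give absolute
constants, or even the exact asymptotics.

\begin{corollary}[Grids, Hamming graphs and high demand]\label{cor:cases}
\leavevmode
\begin{enumerate}
\item[(a)] Every product $H$ of paths and cycles has $o(H)=\Theta(\oh(H))$, with absolute
constants. Thus the $n$-dimensional grid with $m$ vertices per side has optimal pebbling number
$\Theta(((m+2)/3)^n)$, uniformly in $m$ and $n$.
\item[(b)] As $q\to\infty$, we have $o(K_q^n)\sim(2q/(q+1))^n$, uniformly in $n$.
\item[(c)] For fixed $N$, as $T\to\infty$, we have $o_T(H)\sim T\,\oh(H)$, uniformly over all
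products $H$ of graphs with at most $N$ vertices.
\end{enumerate}
\end{corollary}

Let $\sigma(G)$ be the least size of a distribution in which every vertex can be reached from
a single stack. Pachter~\cite{Pachter} observed that $\sigma/o$ tends to infinity on
hypercubes, so that stacks must cooperate, and asked which graphs share this property. We
answer the question for all Cartesian powers. The answer involves the fractional radius
\[
\rho(G)\,=\,\min_p\max_v\sum_u p(u)\,d(u,v),
\]
where $p$ ranges over probability distributions on $V(G)$. If $p$ attains the minimum, then
$W_v(2^{\rho(G)}p)\ge1$ for all $v$ by Jensen's inequality. Hence $\oh(G)\le2^{\rho(G)}$.

\begin{theorem}[Cooperation dichotomy]\label{thm:dichotomy}
If $\oh(G)=2^{\rho(G)}$, then $\sigma(G^n)\le|G|\,o(G^n)$ for all $n$. If
$\oh(G)<2^{\rho(G)}$, then $\sigma(G^n)/o(G^n)\to\infty$.
\end{theorem}

For vertex-transitive graphs we also find how many stacks must cooperate.

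\begin{theorem}[Amount of cooperation]\label{thm:amount}
Let $G$ be vertex-transitive. A distribution on $G^n$ in which every vertex can be reached
using at most $k$ stacks has size $\Omega\bigl(\sqrt n\,\oh(G)^n/\log(2k)\bigr)$. Conversely,
there is such a distribution of size $O(\oh(G)^n)$ with $k=2^{O(\sqrt n)}$.
\end{theorem}

So $2^{\Theta(\sqrt n)}$ stacks per target are necessary and sufficient to come within a
constant factor of the optimum.

\section*{Lower bound}

We first recall the weight bound, which is due to Moews~\cite{Moews} in this generality.

\begin{proposition}[Lower bound]\label{prop:lower}
$o_T(G)\ge T\,\oh(G)$, and $\oh(G\square H)=\oh(G)\,\oh(H)$.
\end{proposition}
\begin{proof}
Adjacent vertices have distances to $v$ that differ by at most one, so no move increases
$W_v$. A $T$-solvable $D$ therefore has $W_v(D/T)\ge1$ for all $v$. Next, linear programming
duality gives
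\begin{equation}\label{eq:dual}
\oh(G)\,=\,\max\bigl\{|\nu| : \nu\ge0,\ W_u(\nu)\le1\text{ for all }u\bigr\}.
\end{equation}
Distances add in $G\square H$. Hence products of primal solutions are primal solutions, and
products of dual solutions are dual solutions.
\end{proof}

Putting mass $2/3$ on two adjacent vertices in~\eqref{eq:dual} shows that $\oh(G)\ge4/3$, and
clearly $\oh(G)\le|G|$. A function with $W_v=1$ for all $v$ is optimal for both programs. On a
vertex-transitive graph a suitable constant function has this property, which gives
$\oh(K_q)=2q/(q+1)$ and $\oh(C_m)\ge m/3$. On the path $P_m$ with $m$ vertices we may take
$2/3$ at the ends and $1/3$ elsewhere, so $\oh(P_m)=(m+2)/3$.

The weight bound is not within a constant factor on all graphs.

\begin{proposition}[Logarithmic gap]\label{prop:cubic}
There are arbitrarily large cubic graphs $G$ with $o(G)=\Omega(\oh(G)\log|G|)$.
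\end{proposition}
\begin{proof}
Take cubic Ramanujan graphs with $N$ vertices and girth $\Omega(\log N)$~\cite{Morgenstern}.
By the spectral gap, every set of $N/2$ vertices has $\Omega(N)$ boundary edges. Each sphere of
radius less than half the girth contributes at least $1$ to $\sum_u2^{-d(u,v)}$, so a constant
function shows that $\oh(G)=O(N/\log N)$. It remains to prove that every solvable $D$ has
$|D|=\Omega(N)$.

Keep a counter $m(u,v)$, initially zero, for each ordered pair of adjacent vertices, and put
\[
s(u,v)\,=\,D(u)+\sum_{x\sim u,\ x\ne v}m(x,u)-2m(u,v).
\]
We allow $m(u,v)$ to be increased by one when $s(u,v)\ge2$. This lowers one value of $s$ by two
and raises two others by one. So all values of $s$ stay nonnegative and their sum stays $3|D|$.

By the no-cycle lemma~\cite{MilansClark}, each target can be reached from $D$ by a sequence of
moves that uses no edge in both directions. Run through these sequences, one target after
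another, without resetting the counters. Whenever a move makes the number of moves from $u$ to
$v$ in the current sequence exceed $m(u,v)$, increase $m(u,v)$. This is allowed, because the
move is legal, the sequence has no move from $v$ to $u$, and the counters bound the numbers of
earlier moves in the sequence.

Let $S$ consist of the vertices $u$ with $D(u)>0$ or with some $m(x,u)>0$. It grows one vertex
at a time from the support of $D$ to $V(G)$. If $u\in S$ and $v\notin S$ are adjacent, then
$m(u,v)=m(v,u)=0$, and so $s(u,v)\ge1$. Thus $S$ never has more than $3|D|$ boundary edges.
Either $|D|\ge N/2$, or $|S|=N/2$ at some time. In both cases $|D|=\Omega(N)$.
\end{proof}

\section*{Upper bound}

Two ingredients come from~\cite{Pachter}: placing equal stacks at random to meet a high demand,
and composing such solutions along a product. The argument there uses the fact that all targets
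of the cube draw their weight from nearly the same distance. In a general power that distance
can vary with the target by a constant multiple of $n$. We instead add only $O(\log n)$ factors
at a time, and show that each such block multiplies the size of the stacks at almost no cost.

\begin{definition}[Window weight]\label{def:window}
Let $\phi$ attain $h=\oh(H)$. When $H$ is given as a product, we take $\phi$ to be a product of
optimal functions on the factors. For integers $0\le a\le b$ put
\[
w_{a,b}(v)\,=\,\sum_{u:\ d(u,v)\le b}\phi(u)\,2^{-\max\{a,\,d(u,v)\}}.
\]
\end{definition}

Here pebbles closer than $a$ are charged as if they were at distance $a$. For every graph,
$w_{0,b}(v)\ge1-h2^{-b}$. In a product we can afford a much larger $a$.

\begin{lemma}[Window lemma]\label{lem:window}
If $H$ is a product of $k$ graphs and $a\le k/8$, then every vertex $v$ satisfies
\[
w_{a,b}(v)\,\ge\,1-e^{-k/32}-h2^{-b}.
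\]
\end{lemma}
\begin{proof}
First consider one factor, with optimal function $\phi$ and target $v$. We construct a random
vertex $U$ and a random integer $L$ such that
\begin{equation}\label{eq:pair}
L\ge d(U,v),\qquad \EE\bigl[2^L\one_{U=u}\bigr]\le\phi(u)\quad\text{for all }u,
\end{equation}
and $\PP(L\ge1)\ge1/4$. Let $y=\sum_{u\ne v}\phi(u)2^{-d(u,v)}$. The constraints at $v$ and at
a neighbor of $v$ give
\[
\phi(v)+y\ge1,\qquad \phi(v)/2+2y\ge1.
\]
For $u\ne v$, give the pair $(u,d(u,v))$ probability $\phi(u)2^{-d(u,v)}/\max\{1,y\}$. If
$y\ge1/4$, give the remaining probability, which is at most $\phi(v)$, to $(v,0)$. If $y<1/4$,
give probability $1/4-y$ to $(v,1)$ and $3/4$ to $(v,0)$. Then
$\EE[2^L\one_{U=v}]=5/4-2y\le2-4y\le\phi(v)$, as required.

Now choose such pairs $(U_i,L_i)$ independently in the $k$ factors, and put $U=(U_1,\dots,U_k)$
and $L=\sum_iL_i$. Then~\eqref{eq:pair} holds in $H$. Summing it over $u$ gives $\EE2^L\le h$,
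so $\PP(L>b)\le h2^{-b}$. The Chernoff bound for the number of $i$ with $L_i\ge1$ gives
$\PP(L<a)\le e^{-k/32}$. Finally, by~\eqref{eq:pair}, the probability that $U=u$ and
$a\le L\le b$ is at most $\phi(u)2^{-\max\{a,d(u,v)\}}$, and it is zero if $d(u,v)>b$. Hence
$w_{a,b}(v)\ge\PP(a\le L\le b)$.
\end{proof}

The construction starts from a random covering by balls, in the manner of the usual rounding
of a fractional cover.

\begin{lemma}[Single stacks]\label{lem:start}
Every graph $H$ has a distribution of size $O(\oh(H)\log^2|H|)$ in which each vertex is reached
from a single stack. If $H$ is a product of $k\ge100$ graphs, all stacks may be taken to have
size at least $2^{k/20}$.
\end{lemma}
\begin{proof}
Let $b=\lceil\log4h\rceil$. Take $a=0$ for the first claim and $a=\lfloor k/8\rfloor\ge k/20$
for the second; then $a\le b$, since $h\ge(4/3)^k$. In both cases $w_{a,b}\ge1/2$. Put
$K=2\ln|H|+1$. For each $j$ with $a\le j\le b$, choose $\lceil Kh2^{-j}\rceil$ vertices
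independently from the law $\phi/h$, and add $2^j$ pebbles at each. These pebbles reach every
vertex within distance $j$. The probability that $v$ is missed by all of them is at most
\[
\exp\Bigl(-K\sum_{j=a}^b2^{-j}\sum_{u:\,d(u,v)\le j}\phi(u)\Bigr)\,\le\,
e^{-Kw_{a,b}(v)}\,<\,\frac1{|H|}.
\]
So some outcome misses no vertex. Its size is at most $(b+1)Kh+2^{b+1}=O(h\log^2|H|)$.
\end{proof}

The next lemma adapts the sampling argument of~\cite{Pachter} to an arbitrary graph.

\begin{lemma}[Sampling]\label{lem:sample}
Suppose that $w_{a,b}(v)\ge w>0$ for all $v\in V(H)$, that $0<\delta\le1$, and that
\[
T\,>\,4\delta^{-2}\,2^{b-a}\ln|H|.
\]
Then $H$ has a $T$-solvable distribution of size at most $(1+\delta)Th/w+2^b$ whose stacks have
size at least $2^b$. Each target can be supplied using at most $T$ stacks.
\end{lemma}
\begin{proof}
Choose $\lceil(1+\delta)Th/(w2^b)\rceil$ vertices independently from the law $\phi/h$, and add
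$2^b$ pebbles at each. A chosen vertex at distance $d\le b$ from $v$ can send
$2^{b-\max\{a,d\}}$ pebbles to $v$ along a shortest path. The total $X_v$ of these amounts is a
sum of independent variables with values in $[0,2^{b-a}]$, and its mean $\mu$ is at least
$(1+\delta)T$. With $\epsilon=\delta/(1+\delta)$, the Chernoff bound~\cite{AlonSpencer} gives
\[
\PP(X_v<T)\,\le\,\exp\Bigl(-\frac{\epsilon^2\mu}{2\cdot2^{b-a}}\Bigr)\,\le\,
\exp\Bigl(-\frac{\delta^2T}{4\cdot2^{b-a}}\Bigr)\,<\,\frac1{|H|}.
\]
So some outcome has $X_v\ge T$ for every $v$. Each nonzero summand is at least one, so at most
$T$ of them are needed.
\end{proof}

\begin{lemma}[Amplification]\label{lem:amplify}
Let $H$ be a product of $k\ge100$ graphs with $2^{k/30}\ge16\ln|H|$, and let $T\ge\oh(H)$. Then
$H$ has a $T$-solvable distribution of size at most
\[
\bigl(1+7\cdot2^{-k/50}\bigr)\,T\,\oh(H)
\]
in which every stack has size at least $2^{k/20}\,T$.
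\end{lemma}
\begin{proof}
Set
\[
\delta=2^{-k/50}\le\tfrac14,\qquad a=\lfloor k/8\rfloor,\qquad b=\lceil\log T+k/20\rceil.
\]
Since $T\ge h\ge(4/3)^k\ge2^{2k/5}$, we have $a\le b$. Both $e^{-k/32}$ and $h2^{-b}$ are at
most $\delta$, so Lemma~\ref{lem:window} gives $w_{a,b}\ge1-2\delta$. Moreover,
\[
4\delta^{-2}2^{b-a}\ln|H|\,<\,16\,T\,2^{k/25+k/20-k/8}\ln|H|
\,=\,16\,T\,2^{-7k/200}\ln|H|\,\le\,T.
\]
Lemma~\ref{lem:sample} therefore applies. As $2^b\le2^{1+k/20}\,T\le\delta Th$, the resulting
size is at most
\[
\Bigl(\frac{1+\delta}{1-2\delta}+\delta\Bigr)Th\,\le\,(1+7\delta)Th.\qedhere
\]
\end{proof}

Solutions are composed by the product step of~\cite{HHH,Pachter}. Let $E$ be $T$-solvable on
$G$. For each occupied vertex $z$, put an $E(z)$-solvable distribution on the fiber
$\{z\}\times H$. The result is $T$-solvable on $G\square H$. Indeed, to supply $(x,y)$, first
move $E(z)$ pebbles to $(z,y)$ in every fiber, and then solve $x$ in the copy $G\times\{y\}$.

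For the application to grids we let the factors grow slowly. In the next two statements,
$N\ge4$, the graphs $G_1,G_2,\dots$ satisfy $|G_i|\le Ni^2$, and
$H_n=G_1\square\cdots\square G_n$. Put $k(n)=\lceil100\log n\rceil$ and
$n_0=\lceil A\log N\log\log N\rceil$. If the absolute constant $A\ge200$ is large enough, then
\begin{equation}\label{eq:n0}
n\,\ge\,21\,k(n)\log(Nn^2)\qquad\text{for all }n\ge n_0.
\end{equation}

\begin{lemma}[Recursion]\label{lem:recursion}
For $n\ge n_1\ge n_0$ there is an $m$ with $n_1/2\le m<n_1$ and the following property. If $E$
is $T$-solvable on $H_m$ and its stacks have size at least $2^{m/20}$, then there is a
$T$-solvable $D$ on $H_n$ whose stacks have size at least $2^{n/20}$, with
\[
\frac{|D|}{\oh(H_n)}\,\le\,e^{14/n_1}\frac{|E|}{\oh(H_m)}.
\]
\end{lemma}
\begin{proof}
Let $j\ge n_0$ and $k=k(j)$, and write $H_j=H_{j-k}\square H$. By~\eqref{eq:n0}, we have
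$k\le j/2$ and
\[
\oh(H)\,\le\,|H|\,\le\,(Nj^2)^k\,\le\,2^{(j-k)/20}.
\]
Also $2^{k/30}\ge j^3\ge16\ln|H|$ and $2^{-k/50}\le j^{-2}$. Suppose we have a $T$-solvable
distribution on $H_{j-k}$ with stacks of size at least $2^{(j-k)/20}$. Then
Lemma~\ref{lem:amplify} applies to $H$ with any one of these stack sizes as the demand. The
product step gives a $T$-solvable distribution on $H_j$ with stacks of size at least
$2^{j/20}$. Its size is larger by a factor of at most $(1+7j^{-2})\oh(H)$.

Starting from $n$, iterate $j\mapsto j-k(j)$, and let $m$ be the first value below $n_1$. Then
$m\ge n_1/2$. Apply the step above along this sequence in reverse. By
Proposition~\ref{prop:lower}, the ratio of the size to $\oh$ grows in total by at most
$\prod_{j\ge n_1}(1+7j^{-2})\le e^{14/n_1}$.
\end{proof}

\begin{theorem}[Upper bound]\label{thm:upper}
For all $n$, the graph $H_n$ has a solvable distribution of size
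\[
O\bigl((\log N)^4(\log\log N)^2\bigr)\cdot\oh(H_n),
\]
with an absolute implied constant. If $n\ge n_0$, its stacks may be taken to have size at least
$2^{n/20}$.
\end{theorem}
\begin{proof}
For $m<n_0$ we have $\log|H_m|\le n_0\log(Nn_0^2)=O((\log N)^2\log\log N)$. If $n<n_0$, apply
Lemma~\ref{lem:start} to $H_n$. Otherwise take the $m\ge n_0/2\ge100$ given by
Lemma~\ref{lem:recursion} with $n_1=n_0$. Apply Lemma~\ref{lem:start} to $H_m$, and extend the
resulting distribution to $H_n$.
\end{proof}

Proposition~\ref{prop:lower} and Theorem~\ref{thm:upper} together prove Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
All the lower bounds follow from Proposition~\ref{prop:lower}.

(a) If the $i$th factor $G_i$ has $m>4i^2$ vertices, cut it into
$p=\lceil m/(4i^2)\rceil\le m/(2i^2)$ paths of nearly equal size. Each has between $2$ and
$4i^2$ vertices, and their values of $\oh$ sum to $(m+2p)/3\le(1+i^{-2})\oh(G_i)$. Leave the
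other factors whole. This partitions $H$ into products to which Theorem~\ref{thm:upper} applies
with $N=4$. Solving each part separately gives
$o(H)=O\bigl(\prod_i(1+i^{-2})\oh(G_i)\bigr)=O(\oh(H))$.

(b) Take $N=q$ and $n_1=n_0$. One stack of size $2^m$ solves $K_q^m$, and
$2^m/\oh(K_q^m)=(1+1/q)^m$. Use this stack directly if $n<n_0$, and through
Lemma~\ref{lem:recursion} otherwise. In both cases
$o(K_q^n)/\oh(K_q^n)\le(1+1/q)^{n_0}e^{14/n_0}$, which tends to $1$.

(c) Fix $n_1\ge n_0$. For $m<n_1$, let $\phi$ be optimal on $H_m$ and put
\[
E(u)\,=\,\lceil(T+|H_m|)\phi(u)\rceil+2^m.
\]
The stack at $u$ can send $\lfloor E(u)2^{-d(u,v)}\rfloor$ pebbles to $v$, and these amounts sum
to at least $T$. So $E$ is $T$-solvable, and $|E|\le T\oh(H_m)+B$ with $B$ depending only on
$N$ and $n_1$. Using $E$ directly or through Lemma~\ref{lem:recursion}, we get
$o_T(H_n)\le e^{14/n_1}(T+B)\oh(H_n)$ for all $n$. Let $T\to\infty$ and then $n_1\to\infty$.
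\end{proof}

\section*{When cooperation is necessary}

Lemma~\ref{lem:start} shows that cooperation never saves more than a factor $O(\log^2|H|)$ on
any graph $H$. We now decide when it saves an unbounded factor on powers.

Fix $G$, and put $h=\oh(G)$ and $r=\log h$. Let $\nu$ attain the maximum in~\eqref{eq:dual},
and let $Y$ be a random vertex with law $\nu/h$. Then $\EE2^{-d(u,Y)}\le1/h$ for every $u$.
Call $u$ \emph{flat} if $d(u,Y)=r$ with probability one. Constants in this section may depend
on $G$.

\begin{lemma}[Anticoncentration]\label{lem:anti}
Let $\mathbf Y\in V(G^n)$ have independent coordinates distributed as $Y$. If $u\in V(G^n)$ has
at least $L\ge1$ coordinates that are not flat, then for every integer $\ell$,
\[
\PP\bigl(d(u,\mathbf Y)=\ell\bigr)\,\le\,C_G\,\frac{2^\ell h^{-n}}{\sqrt L}.
\]
\end{lemma}
\begin{proof}
Reweight the law of the $i$th coordinate in proportion to $2^{-d(u_i,\cdot)}$, and call the
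resulting product law $\widetilde\PP$. Then
\[
\PP\bigl(d(u,\mathbf Y)=\ell\bigr)\,=\,2^\ell\,
\widetilde\PP\bigl(d(u,\mathbf Y)=\ell\bigr)\prod_i\EE2^{-d(u_i,Y)}.
\]
If $u_i$ is not flat, then either $\EE2^{-d(u_i,Y)}<1/h$ or $d(u_i,Y)$ is not constant. Only
finitely many laws occur. So if the first alternative holds for at least $L/2$ coordinates, the
product is at most $h^{-n}e^{-\Omega(L)}$. Otherwise the second holds for at least $L/2$
coordinates, and we use the Kolmogorov--Rogozin inequality~\cite{Rogozin}: if $j$ terms of a sum
of independent integer variables have no atom larger than $1-\eta$, then every atom of the sum
is $O(1/\sqrt{\eta j})$. It gives $\widetilde\PP(d(u,\mathbf Y)=\ell)=O(1/\sqrt L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Write $\rho=\rho(G)$, and let $p$ attain it. For every $v\in V(G^n)$, the $p$-average of the
distances from $v$ to the diagonal vertices $(u,\dots,u)$ is at most $\rho n$. Stacks of size
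$2^{\lfloor\rho n\rfloor}$ on the diagonal therefore show that $\sigma(G^n)\le|G|2^{\rho n}$.
If $h=2^\rho$, this is at most $|G|\,o(G^n)$.

Now let $h<2^\rho$, and fix $K$. By Theorem~\ref{thm:main} it suffices to show that
$\sigma(G^n)>Kh^n$ for all large $n$. By the minimax theorem there is a rational probability
distribution on $V(G)$ whose mean distance from every vertex is at least $\rho$. Clearing
denominators, we obtain arbitrarily long sequences $y_1,\dots,y_j$ with
\begin{equation}\label{eq:far}
\sum_{i=1}^jd(u,y_i)\,\ge\,\rho j\qquad\text{for all }u\in V(G).
\end{equation}
Choose such a sequence, and then an integer $L$, so that
\[
K\,(h2^{-\rho})^j<\tfrac12,\qquad 2C_GKh^j/\sqrt L<\tfrac12.
\]

Suppose that $\sigma(G^n)\le Kh^n$. Then $G^n$ is covered by balls whose radii $R$ satisfy
$\sum2^R\le Kh^n$. Call a ball large if $R\ge r(n-j-L)$, and small otherwise. There are at most
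$Kh^{j+L}$ large balls, a bound independent of $n$. So if $n$ is large, the pigeonhole principle
gives a set $J$ of $j$ coordinates on which the center of each large ball is constant. Choose a
random target with the entries $y_1,\dots,y_j$ on $J$ and independent copies of $Y$ elsewhere.
For a given ball, let $d'$ be the distance from its center to the target in the coordinates
outside $J$.

By~\eqref{eq:far}, a large ball contains the target only if $d'\le R-\rho j$. By Markov's
inequality this has probability at most $2^{R-\rho j}h^{j-n}$. These bounds sum to at most
$K(h2^{-\rho})^j<1/2$.

Consider a small ball. If at most $L$ coordinates of its center outside $J$ are not flat, then
$d'\ge r(n-j-L)>R$, and the ball misses the target. Otherwise Lemma~\ref{lem:anti} gives
$\PP(d'\le R)\le2C_G2^Rh^{j-n}/\sqrt L$. These bounds also sum to less than $1/2$. Some target
therefore lies in no ball, a contradiction.
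\end{proof}

For example, a star with at least three leaves has $\oh=2=2^\rho$, and its powers need no
cooperation. For a path or a vertex-transitive graph we can choose $\nu$ with full support, and
then no vertex is flat.

\begin{proof}[Proof of Theorem~\ref{thm:amount}]
Take $\nu$ constant, so that no vertex is flat. Let $\psi(x)=\min\{x,1\}$ for $x\ge1/(2k)$, and
$\psi(x)=0$ otherwise. If $v$ is reached using at most $k$ stacks of $D$, these stacks have
total weight at least one at $v$. Those of weight below $1/(2k)$ account for less than $1/2$, so
\begin{equation}\label{eq:psi}
\sum_u\psi\bigl(D(u)2^{-d(u,v)}\bigr)\,\ge\,\tfrac12.
\end{equation}
For $s\ge1$ we have $\sum_{\ell\ge0}2^\ell\psi(s2^{-\ell})\le s(\log k+4)$. Indeed, the terms
with $2^\ell\le s$ sum to at most $2s$, and there are at most $\log k+2$ further nonzero terms,
each equal to $s$. Take $v=\mathbf Y$ in~\eqref{eq:psi} and apply Lemma~\ref{lem:anti} with
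$L=n$. Taking expectations gives
\[
\tfrac12\,\le\,C_G\,|D|\,h^{-n}(\log k+4)/\sqrt n,
\]
which is the lower bound.

For the converse we may assume that $n$ is large. Let $m=\lceil B\sqrt n\rceil$ for a constant
$B$, and write $G^n=G^m\square H$. By Theorem~\ref{thm:upper}, $G^m$ has a solvable distribution
$E$ of size $O(h^m)$ with stacks of size at least $2^{m/20}$. Let $\phi$ be the constant optimal
function on $H$. For each $v$, the numbers $\phi(u)2^{-d(u,v)}$ form a probability law. Under
this law $d(u,v)$ is a sum of $n-m$ independent, identically distributed, bounded variables, and
its mean $M=\Theta(n)$ does not depend on $v$. By Chebyshev's inequality there are integers
$0\le a\le M\le b$ with
\[
b-a=O(\sqrt n),\qquad w_{a,b}\ge3/4,
\]
where the implied constant does not depend on $B$. Since $\oh(H)$ is the mean of $2^{d(u,v)}$,
Jensen's inequality gives $\oh(H)\ge2^M\ge2^a$.

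If $B$ is large enough, every stack size $s$ of $E$ exceeds $4\cdot2^{b-a}\ln|H|$. In
particular $2^b\le s\,\oh(H)$. Lemma~\ref{lem:sample} with $\delta=1$ then gives an $s$-solvable
distribution on $H$ of size at most $4s\,\oh(H)$ that uses at most $s$ stacks per target. The
product step yields a solvable distribution on $G^n$ of size at most $4|E|\,\oh(H)=O(h^n)$. Each
target uses at most $|E|=2^{O(\sqrt n)}$ of its stacks.
\end{proof}

Several problems remain open. We have not determined the best power of $\log N$ in
Theorem~\ref{thm:main}, and Theorem~\ref{thm:dichotomy} settles the cooperation question for
powers rather than for arbitrary sequences of graphs. We have also not determined the constant
hidden in $\Theta(\oh(G)^n)$, even for $G=K_2$. Does $o(G^n)/\oh(G)^n$ converge for every graph
$G$?

\begin{thebibliography}{99}

\bibitem{AlonSpencer}
N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

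\bibitem{Chung}
F.~R.~K.~Chung, Pebbling in hypercubes, \emph{SIAM J. Discrete Math.} 2 (1989), 467--472.

\bibitem{FHS}
H.-L.~Fu, K.-C.~Huang and C.-L.~Shiue, A note on optimal pebbling of hypercubes,
\emph{J. Comb. Optim.} 25 (2013), 597--601.

\bibitem{GKP}
E.~Gy\H ori, G.~Y.~Katona and L.~F.~Papp, Optimal pebbling number of the square grid,
\emph{Graphs Combin.} 36 (2020), 803--829.

\bibitem{HHH}
D.~S.~Herscovici, B.~D.~Hester and G.~H.~Hurlbert, Optimal pebbling in products of graphs,
\emph{Australas. J. Combin.} 50 (2011), 3--24.

\bibitem{MilansClark}
K.~Milans and B.~Clark, The complexity of graph pebbling, \emph{SIAM J. Discrete Math.} 20
(2006), 769--798.

\bibitem{Moews}
D.~Moews, Optimally pebbling hypercubes and powers, \emph{Discrete Math.} 190 (1998), 271--276.

\bibitem{Morgenstern}
M.~Morgenstern, Existence and explicit constructions of $q+1$ regular Ramanujan graphs for
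every prime power $q$, \emph{J. Combin. Theory Ser. B} 62 (1994), 44--62.

\bibitem{Pachter}
L.~Pachter, Optimal pebbling of the hypercube, arXiv:2606.01685 (2026).

\bibitem{PSV}
L.~Pachter, H.~S.~Snevily and B.~Voxman, On pebbling graphs, \emph{Congr. Numer.} 107 (1995),
65--80.

\bibitem{Rogozin}
B.~A.~Rogozin, An estimate for concentration functions, \emph{Theory Probab. Appl.} 6 (1961),
94--97.

\end{thebibliography}

\end{document}
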